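\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{Definition}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\PSL}{PSL}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbf{C}}

\begin{document}

\title{On the automorphism groups of uniform dessins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dessin d'enfant is uniform if its black vertices, its white vertices and its faces each have constant valency. Ohnishi has asked which uniform passports of genus $g \geqs 2$ admit a dessin with trivial automorphism group, and how the automorphism groups are distributed. We prove that all but finitely many passports admit such a dessin. More precisely, among the dessins with a given uniform passport and $n$ edges, the proportion with a non-trivial automorphism is at most $(C/n)^{g-1}$ for an absolute constant $C$, and almost all have monodromy group $A_n$ or $S_n$. For large $n$, we also determine exactly which groups of order at most a fixed power of $n$ occur as automorphism groups, and we estimate how often each one occurs. The proofs are probabilistic, and they apply uniformly to the torsion-free subgroups of all cocompact Fuchsian groups.
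\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $x,y,z \in S_n$ be permutations such that $xyz=1$ and $\langle x,y \rangle$ is transitive. Up to simultaneous conjugation, such a triple is a \emph{dessin} with $n$ edges. It describes a bipartite map on a compact Riemann surface, whose black vertices, white vertices and faces are the cycles of $x$, $y$ and $z$. The \emph{monodromy group} of the dessin is $\langle x,y\rangle$, and its \emph{automorphism group} is the centraliser of $\langle x,y\rangle$ in $S_n$. The dessin is \emph{uniform} if the cycles of $x$, $y$ and $z$ have constant lengths $a$, $b$ and $c$, respectively. In this case the genus $g$ of the surface is given by
\begin{equation}\label{e:genus}
2g-2 = n\left(1-\frac1a-\frac1b-\frac1c\right).
\end{equation}
A \emph{uniform passport} of genus $g$ and \emph{type} $(a,b,c)$ is a tuple $(a,b,c;n)$ such that $a$, $b$ and $c$ divide $n$ and \eqref{e:genus} holds for the integer $g$. We always assume that $g \geqs 2$.

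By a theorem of Edmonds, Ewing and Kulkarni \cite{EEK}, every such passport is realised by a dessin. It is natural to ask how much symmetry the passport forces. Ohnishi \cite{O1} conjectured that there is always a dessin with trivial automorphism group, but he later found that $(8,2,4;16)$ is a counterexample \cite{O2}. In \cite{O3} he completed the proof of the conjecture in the \emph{unicellular} case, where $n \in \{a,b,c\}$, by comparing the number of all triples with the number of those that admit an automorphism. He also posed two problems there. The first is to characterise the remaining passports that admit a dessin with trivial automorphism group. The second is to obtain quantitative results on the distribution of the automorphism groups.

If the type is fixed, then a good deal is known. Liebeck and Shalev \cite{LSh}, in their probabilistic proof of Everitt's theorem \cite{Ev} on alternating quotients of Fuchsian groups, showed that a random triple with these cycle shapes generates $A_n$ or $S_n$ with probability tending to $1$ (see \cite{MSP} for related asymptotics). In addition, Jones \cite{J} has shown that every finite group is the automorphism group of infinitely many dessins of any given hyperbolic type, although the passport is not prescribed. However, the threshold for $n$ in \cite{LSh} depends on the type, so infinitely many passports are left open. For example, neither \cite{LSh} nor \cite{O3} deals with the family $(2,3,c;12c)$ with $c \geqs 7$.

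In this paper we obtain results that hold for all types at once. For a divisor $k$ of $n$, we write $w(k) = k^{n/k}(n/k)!$.

\begin{TheoremA}
There are absolute positive constants $N$, $C$ and $\kappa$ such that the following hold for every uniform passport $(a,b,c;n)$ of genus $g \geqs 2$ with $n \geqs N$.
\begin{itemize}
\item[{\rm (i)}] The number of dessins with this passport is
\[
\left(2+O(n^{-1/84})\right)\frac{n!}{w(a)w(b)w(c)},
\]
where the implied constant is absolute.
\item[{\rm (ii)}] The proportion of these dessins with a non-trivial automorphism is at most $(C/n)^{g-1}$.
\item[{\rm (iii)}] All but a proportion $e^{-\kappa n}$ of them have monodromy group $A_n$ or $S_n$ and lie on a Riemann surface with no non-trivial conformal automorphism.
\end{itemize}
In particular, all but finitely many uniform passports of genus at least $2$ admit a dessin with trivial automorphism group.
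\end{TheoremA}

The bound in (ii) is best possible, up to the value of $C$ (see Example \ref{ex:237}). Our second result concerns the other groups that can arise.

\begin{Definition}
A finite group $G$ is \emph{compatible} with $(m_1,\ldots,m_r;n)$ if $|G|$ divides $n$ and for each $j$ there is a list $y_{j,1},\ldots,y_{j,s_j}$ of elements of $G$, with repetitions and the identity allowed, such that
\begin{itemize}
\item[(C1)] the order $|y_{j,i}|$ divides $m_j$ for all $i$ and $j$, and $\sum_i |G|/|y_{j,i}| = n/m_j$ for each $j$;
\item[(C2)] the product of all the $y_{j,i}$ lies in the derived subgroup $G'$;
\item[(C3)] $\sum_j (n/|G|-s_j)$ is even.
\end{itemize}
\end{Definition}

\begin{TheoremB}
There are absolute positive constants $N$ and $\gamma$ with the following property. Let $(a,b,c;n)$ be a uniform passport of genus $g \geqs 2$ with $n \geqs N$, and let $G$ be a group with $|G| \leqs n^{\gamma}$. Then $G$ is the automorphism group of a dessin with this passport if and only if $G$ is compatible with $(a,b,c;n)$. In this case, the logarithm of the number of such dessins is
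\[
\frac{2g-2}{|G|}\Big(\log n + O(\log (2|G|))\Big),
\]
where the implied constant is absolute.
\end{TheoremB}

These theorems solve Ohnishi's first problem up to finitely many passports, and they answer his second for all groups of order at most $n^{\gamma}$. We do not determine the finite set of exceptions, and we have not computed $N$.

The dessins with passport $(a,b,c;n)$ correspond to the conjugacy classes of torsion-free subgroups $K$ of index $n$ in the triangle group $\Delta = \Delta(a,b,c)$, and the automorphism group is $N_{\Delta}(K)/K$. The proof passes through intermediate subgroups, so we will work with arbitrary cocompact Fuchsian groups. We follow the general plan of \cite{LSh}, which is to count homomorphisms by means of characters and then to bound the number whose image lies in a proper subgroup. To make every estimate independent of the signature, we use the character bounds of Larsen and Shalev \cite{LaSh} and a bound on subgroup growth from \cite{BGLS}.

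Section \ref{s:prel} contains some preliminary results. The probabilistic estimates are in Section \ref{s:prob}, where the main result is Theorem \ref{t:random}. In Section \ref{s:aut} we prove Theorems \ref{t:trivial} and \ref{t:group}, which are the versions of our main results for general Fuchsian groups, and in Section \ref{s:surf} we turn to conformal automorphisms. We close with some problems in Section \ref{s:op}.

\section{Preliminaries}\label{s:prel}

Throughout, a \emph{Fuchsian group} is a cocompact discrete subgroup of $\PSL_2(\mathbb{R})$. Such a group has a presentation
\[
\G = \Big\langle \alpha_1,\beta_1,\ldots,\alpha_h,\beta_h,x_1,\ldots,x_r \;\Big|\; x_1^{m_1} = \cdots = x_r^{m_r} = \prod_{i=1}^h[\alpha_i,\beta_i]\prod_{j=1}^r x_j = 1 \Big\rangle
\]
with \emph{periods} $m_j \geqs 2$, and the maximal finite subgroups are the conjugates of the $\langle x_j\rangle$ (or the trivial group, if $r=0$). Set
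\[
\mu = \mu(\G) = 2h-2+\sum_{j=1}^r\Big(1-\frac{1}{m_j}\Big).
\]
Recall that $\mu \geqs 1/42$. Since $\mu \geqs 2h-2+r/2$, it follows that
\begin{equation}\label{e:gens}
2h+r \leqs 2\mu+4 \leqs 170\mu.
\end{equation}
A subgroup $L$ of index $n$ is Fuchsian and $\mu(L) = n\mu$. It has one period $m_j/l$ for each cycle of $x_j$ of length $l<m_j$ on the cosets of $L$, and it has no other periods \cite{Sing}. The \emph{monodromy group} of $L$ is the subgroup of $S_n$ induced by $\G$ on these cosets.

The constants $c_0,c_1,\ldots$ below are positive and absolute, as are all implied constants. We say that $n$ is \emph{large} if it exceeds a suitable absolute constant. In particular, this notion does not depend on $\G$. We will often use the inequality $42\mu \geqs 1$ to absorb a factor $t \geqs 1$ into $t^{42\mu}$.

A \emph{datum} of degree $n$ for $\G$ is a tuple $\C = (C_1,\ldots,C_r)$ of conjugacy classes of $S_n$ such that the cycle lengths of $C_j$ divide $m_j$. A cycle of $C_j$ is \emph{short} if its length is less than $m_j$. The \emph{defect} of $\C$ is the largest number of short cycles in any one class $C_j$ (it is zero if $r=0$), and $\C$ is \emph{even} if the product of the signs of the $C_j$ is $1$. The action on cosets attaches a datum, and hence a defect, to each subgroup of finite index. The torsion-free subgroups are precisely those of defect zero.

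\begin{lemma}\label{l:defect}
If $L \leqs M \leqs \G$ have finite index, then the defect of $L$ in $M$ is at most the defect of $L$ in $\G$.
\end{lemma}

\begin{proof}
Let $y$ be one of the canonical generators of $M$ of finite order. Then $\langle y\rangle = M \cap X$, where $X$ is a conjugate of some $\langle x_j\rangle$. The cosets of $L$ in $M$ form a block for the action of $\G$ on the cosets of $L$, and $\langle y\rangle$ is the stabiliser of this block in $X$. Hence distinct non-regular orbits of $\langle y\rangle$ on the block lie in distinct non-regular orbits of $X$.
\end{proof}

\begin{lemma}\label{l:cent}
Let $n \geqs 8$ and suppose that $\sigma \in S_n$ satisfies $\sigma^k=1$ and has at most $B$ cycles of length less than $k$. Then
\[
(n!)^{1/k}n^{-B} \leqs |C_{S_n}(\sigma)| \leqs (n!)^{1/k}n^{2B+1}.
\]
\end{lemma}

\begin{proof}
Let $f$ be the number of $k$-cycles of $\sigma$, so $n-kf \leqs Bk$. Then $|C_{S_n}(\sigma)| = k^ff!\,v$, where the shorter cycles contribute a factor $v$ with $1 \leqs v \leqs n^{2B}$. The multinomial coefficient $(kf)!/(f!)^k$ is at most $k^{kf}$, so
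\[
(k^ff!)^k \geqs (kf)! \geqs n!\,n^{-Bk}.
\]
This gives the lower bound. If $f \geqs 1$ then $f! \leqs e\sqrt{f}(f/e)^f$, and thus
\[
k^ff! \leqs e\sqrt{n}\,(kf/e)^f \leqs n\,((kf)!)^{1/k} \leqs n\,(n!)^{1/k}.
\]
The inequality $k^ff! \leqs n\,(n!)^{1/k}$ is trivial if $f=0$, and the upper bound follows.
\end{proof}

Next we collect the results that we need from the literature. For $\sigma \in S_n$, let $\Sigma_k$ be the number of points in cycles of length at most $k$. Define $e_1,e_2,\ldots \geqs 0$ by $n^{e_1+\cdots+e_k} = \max\{\Sigma_k,1\}$, and set $E(\sigma) = \sum_i e_i/i$.

\begin{theorem}\label{t:known}
The following hold.
\begin{itemize}
\item[{\rm (i)}] {\rm (Belolipetsky, Gelander, Lubotzky and Shalev \cite{BGLS}.)} There is a constant $c_0 \geqs 1$ such that every Fuchsian group $\G$ has at most $(c_0n)^{\mu(\G)n}$ subgroups of index $n$, for all $n \geqs 1$.
\item[{\rm (ii)}] {\rm (Larsen and Shalev \cite[Theorem 1.1]{LaSh}.)} For each $\eta>0$ there exists $N(\eta)$ such that $|\chi(\sigma)| \leqs \chi(1)^{E(\sigma)+\eta}$ for all $n \geqs N(\eta)$, $\sigma \in S_n$ and $\chi \in \Irr(S_n)$.
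\item[{\rm (iii)}] {\rm (Liebeck and Shalev \cite{LSh}.)} For fixed $s>0$, we have $\sum_{\chi \in \Irr(S_n)}\chi(1)^{-s} = 2+O(n^{-s})$.
\item[{\rm (iv)}] {\rm (Praeger and Saxl \cite{PS}; Pyber and Shalev \cite{PySh}.)} A primitive subgroup of $S_n$ that does not contain $A_n$ has order less than $4^n$, and $S_n$ has $n^{O(\log n)}$ conjugacy classes of primitive subgroups.
\end{itemize}
\end{theorem}

The second statement in (iv) depends on the classification of finite simple groups.

\begin{lemma}\label{l:sym}
The number of subgroups $K$ of index $n$ in $\G$ with $N_{\G}(K) \ne K$ is at most $(c_1n)^{\mu n/2}$.
\end{lemma}

\begin{proof}
Such a subgroup is normal of prime index $\ell$ in some $M \leqs \G$. For a given $\ell$, there are at most $(c_0n)^{\mu n/2}$ choices for $M$, by Theorem \ref{t:known}(i). By \eqref{e:gens}, $M$ is generated by at most $170\mu n/\ell$ elements, so there are at most $\ell^{170\mu n/\ell} \leqs 2^{170\mu n}$ homomorphisms from $M$ to a cyclic group of order $\ell$. Finally, there are at most $n \leqs 2^{42\mu n}$ choices for $\ell$.
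\end{proof}

\section{Probabilistic methods}\label{s:prob}

For the rest of the paper, set $\e = 10^{-3}$ and $\delta = \e^2$. Given a datum $\C$ of degree $n$, let $s(\C)$ be the number of subgroups of $\G$ with datum $\C$, and put
\[
W(\C) = (n!)^{2h-1}\prod_{j=1}^r|C_j|.
\]
Our aim in this section is to prove the following result. Small positive defects are allowed because they will be needed for Theorem B.

\begin{theorem}\label{t:random}
Let $n$ be large, let $\G$ be a Fuchsian group and let $\C$ be an even datum of degree $n$ and defect at most $n^{\delta}$. Then the following hold.
\begin{itemize}
\item[{\rm (i)}] $s(\C) = (2+O(n^{-1/84}))\,W(\C)/(n-1)!$.
\item[{\rm (ii)}] $s(\C) \geqs (n!\,e^{-\sqrt{n}})^{\mu}$.
\item[{\rm (iii)}] Among the subgroups with datum $\C$, the proportion whose monodromy group does not contain $A_n$ is at most $e^{-c_2\mu n}$.
\end{itemize}
\end{theorem}

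\subsection{Characters}

Let $\Hom_{\C}$ be the set of homomorphisms $\G \to S_n$ that send each $x_j$ into $C_j$. The classical formula of Frobenius and Hurwitz (see \cite[Section 3]{LSh}) states that
\begin{equation}\label{e:frob}
|\Hom_{\C}| = W(\C)S(\C), \quad \mbox{where} \quad S(\C) = \sum_{\chi \in \Irr(S_n)}\frac{\chi(C_1)\cdots\chi(C_r)}{\chi(1)^{2h-2+r}}.
\end{equation}
If $\C$ has defect at most $B$ and $n \geqs 8$, then Lemma \ref{l:cent} gives
\begin{equation}\label{e:W}
(n!)^{\mu}n^{-(2B+1)r} \leqs \frac{W(\C)}{n!} \leqs (n!)^{\mu}n^{Br}.
\end{equation}

\begin{lemma}\label{l:char}
We have $0 \leqs S(\C) \leqs n!$ for every datum $\C$ of degree $n$. If $n$ is large and $\C$ has defect at most $n^{\e}$, then $S(\C) \leqs 3$, and if $\C$ is also even then $S(\C) = 2+O(n^{-1/84})$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{e:frob}, because each summand has absolute value at most $\chi(1)^2$.

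Set $k_j = \min\{m_j,7\}$ and $\mu^* = 2h-2+\sum_j(1-1/k_j)$. We claim that $\mu^* \geqs 1/42$. This is clear if $k_j=m_j$ for all $j$, so assume that some $k_j$ is $7$. If $h \geqs 1$ then $\mu^* \geqs 6/7$, and if $h=0$ and $r \geqs 4$ then $\mu^* \geqs 5/14$. Otherwise $h=0$ and $r=3$. Here the other two periods are not both $2$, so $\mu^* \geqs 1-\frac12-\frac13-\frac17 = \frac1{42}$. This justifies the claim, and as in \eqref{e:gens} we deduce that $r \leqs 170\mu^*$.

An element $\sigma \in C_j$ has at most $6n^{\e}$ points in cycles of length less than $k_j$, so
\[
E(\sigma) \leqs \frac{1}{k_j}+\e+\frac{\log 6}{\log n}.
\]
By Theorem \ref{t:known}(ii), with $\eta = \e/2$, we get $|\chi(C_j)| \leqs \chi(1)^{1/k_j+2\e}$ for large $n$. Therefore the summand for $\chi$ in \eqref{e:frob} has absolute value at most
\[
\chi(1)^{-\mu^*+2\e r} \leqs \chi(1)^{-\mu^*/2} \leqs \chi(1)^{-1/84}.
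\]
By Theorem \ref{t:known}(iii), the non-linear characters contribute $O(n^{-1/84})$ in total. The two linear characters contribute $2$ if $\C$ is even, and $0$ otherwise.
\end{proof}

\subsection{Transitivity}

From here until the end of Section \ref{s:prob}, we assume that $n$ and $\C$ are as in Theorem \ref{t:random}, and we set $B = \lfloor n^{\delta}\rfloor$. For $1 \leqs u \leqs n/2$, let $\fpr(C_j,u)$ be the proportion of $u$-subsets of $\{1,\ldots,n\}$ that are fixed by an element of $C_j$, and write $b_u = \binom{n}{u}$. Notice that $b_u \geqs (n/u)^u$. In particular $b_u \geqs 2^u$, and $b_u \geqs n^{u/2}$ if $u \leqs \sqrt{n}$.

\begin{lemma}\label{l:fpr}
We have $\fpr(C_j,u) \leqs b_u^{-1+1/m_j+\e}$.
\end{lemma}

\begin{proof}
A fixed $u$-subset is a union of cycles. The short cycles in it can be chosen in at most $\min\{(B+1)^u,2^B\}$ ways. Since $n$ is large, this is at most $b_u^{\e}$: use the first bound if $u \leqs \sqrt{n}$ and the second otherwise.

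Now fix this choice. Let $n'$ be the number of points in cycles of length $m_j$, and suppose that the subset must contain $u'$ of them. Then $u' \leqs u$ and $n'-u' \leqs n-u$. The number of ways to complete the subset is zero or
\[
\binom{n'/m_j}{u'/m_j} \leqs \binom{n'}{u'}^{1/m_j} \leqs b_u^{1/m_j}.
\]
For the first inequality, split $n'$ points into $m_j$ equal parts and choose $u'/m_j$ points from each part.
\end{proof}

\begin{proposition}\label{p:trans}
The number of homomorphisms in $\Hom_{\C}$ with intransitive image is $O(n^{-1/84}W(\C))$.
\end{proposition}

\begin{proof}
Fix $1 \leqs u \leqs n/2$ and let $Y = S_u \times S_{n-u}$. A homomorphism in $\Hom_{\C}$ with image in $Y$ is a pair of homomorphisms, whose data $\C'$ and $\C''$ have degrees $u$ and $n-u$ and defect at most $B$. By Lemma \ref{l:char} we have $S(\C'') \leqs 3$. If $u \geqs n^{\e}$ then $B \leqs u^{\e}$, so $S(\C') \leqs 3$ as well. If $u<n^{\e}$ then $S(\C') \leqs u! \leqs n^{\e u} \leqs b_u^{2\e}$. In both cases
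\[
S(\C')S(\C'') \leqs 9b_u^{2\e}.
\]
Next observe that $\fpr(C_j,u) = |C_j \cap Y|/|C_j|$. Summing over the possible pairs $(\C',\C'')$ and applying Lemma \ref{l:fpr}, we get
\[
\sum W(\C')W(\C'') = |Y|^{2h-1}\prod_j|C_j \cap Y| = W(\C)\,b_u^{1-2h}\prod_j\fpr(C_j,u) \leqs W(\C)\,b_u^{-1-\mu+\e r}.
\]
There are $b_u$ subsets of size $u$, and $\e(r+2) \leqs 254\e\mu \leqs \mu/2$. Hence the number of homomorphisms with intransitive image is at most
\[
9W(\C)\sum_{1 \leqs u \leqs n/2}b_u^{-\mu/2} \leqs 9W(\C)\sum_{1 \leqs u \leqs n/2}b_u^{-1/84}.
\]
In the last sum, each term with $u \leqs 168$ is at most $n^{-1/84}$ and each of the other terms is $O(n^{-2})$. The result follows.
\end{proof}

Each subgroup of index $n$ is the stabiliser of the point $1$ in exactly $(n-1)!$ transitive actions on $\{1,\ldots,n\}$. So part (i) of Theorem \ref{t:random} follows from \eqref{e:frob}, Lemma \ref{l:char} and Proposition \ref{p:trans}. Part (ii) then follows from \eqref{e:W}, because $r \leqs 170\mu$ and $n^{170(2B+1)} \leqs e^{\sqrt{n}}$ for large $n$.

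\subsection{Monodromy}

It remains to prove part (iii). We consider imprimitive and primitive monodromy groups in turn.

\begin{proposition}\label{p:imp}
The number of non-maximal subgroups of $\G$ with datum $\C$ is at most $(n!\,e^{-c_3n})^{\mu}$.
\end{proposition}

\begin{proof}
Suppose that $L<M<\G$, where $L$ has datum $\C$, and write $m = |\G:M|$ and $d = |M:L|$. Then $md=n$, $2 \leqs m \leqs n/2$ and $\mu(M) = m\mu$. We fix $m$ and count the pairs $(M,L)$. Set $m_0 = 100c_0^3$.

First assume that $m \geqs m_0$. By applying Theorem \ref{t:known}(i) to both $\G$ and $M$, we see that the number of pairs is at most
\[
(c_0m)^{\mu m}(c_0d)^{\mu n} \leqs \big(c_0^{3/2}m^{-1/2}n\big)^{\mu n} \leqs (n/10)^{\mu n} \leqs (n!\,2^{-n})^{\mu}.
\]

Now assume that $m<m_0$. There are at most $c_4^{\mu}$ choices for $M$, where $c_4 = (c_0m_0)^{m_0}$. Fix one, and let $r'$ be its number of periods, so $r' \leqs 170m_0\mu$. The degree $d>n/m_0$ is large, and by Lemma \ref{l:defect} the datum of $L$ in $M$ has defect at most $B \leqs d^{\e}$. A class in a datum is determined by the lengths of its short cycles, so there are at most $(d+1)^{Br'}$ possibilities for this datum. By \eqref{e:frob}, \eqref{e:W} and Lemma \ref{l:char}, all applied to $M$, each possibility arises from at most $3d\,(d!)^{m\mu}d^{Br'}$ subgroups. Hence the number of choices for $L$ is at most
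\[
3d\,(d+1)^{2Br'}(d!)^{m\mu} \leqs \big((d!)^me^{\sqrt{n}}\big)^{\mu}.
\]
Moreover, $(d!)^m \leqs d!\,(n-d)! \leqs n!\,2^{-d} \leqs n!\,2^{-n/m_0}$. So in this case there are at most
\[
\big(n!\,c_4\,e^{\sqrt{n}}\,2^{-n/m_0}\big)^{\mu}
\]
pairs. There are at most $n \leqs n^{42\mu}$ values of $m$, and the result follows.
\end{proof}

\begin{proposition}\label{p:prim}
The number of subgroups of index $n$ in $\G$ whose monodromy group is primitive and does not contain $A_n$ is at most $c_5^{\mu n}$.
\end{proposition}

\begin{proof}
Let $P<S_n$ be a primitive group that does not contain $A_n$. By \eqref{e:gens} and Theorem \ref{t:known}(iv), at most $n!\,|P|^{2h+r} \leqs n!\,4^{170\mu n}$ homomorphisms $\G \to S_n$ have image conjugate to $P$. They account for at most $n\,4^{170\mu n}$ subgroups, and there are $n^{O(\log n)}$ choices for $P$ up to conjugacy.
\end{proof}

Comparing these two bounds with part (ii) gives part (iii). This completes the proof of Theorem \ref{t:random}.

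\section{Automorphisms}\label{s:aut}

\subsection{The trivial group}

We say that $n$ is \emph{admissible} for $\G$ if every $m_j$ divides $n$ and $\mu n$ is even. Since
\[
\mu n = (2h-2)n+\sum_j(n-n/m_j),
\]
this holds if and only if $\G$ has an even datum of degree $n$ and defect zero. Such a datum is unique.

\begin{theorem}\label{t:trivial}
Let $n$ be large and admissible for the Fuchsian group $\G$, and let $\mathcal{T}$ be the set of conjugacy classes of torsion-free subgroups of index $n$. Then
\[
|\mathcal{T}| = \left(2+O(n^{-1/84})\right)\frac{(n!)^{2h-2+r}}{w(m_1)\cdots w(m_r)}.
\]
The proportion of classes in $\mathcal{T}$ whose members are not self-normalising is at most $(c_6/n)^{\mu n/2}$, and the proportion whose monodromy group does not contain $A_n$ is at most $e^{-c_7\mu n}$.
\end{theorem}

\begin{proof}
Let $\C$ be the datum of defect zero and put $s = s(\C)$. Let $s'$ be the number of subgroups with datum $\C$ that are not self-normalising. By Lemma \ref{l:sym} and Theorem \ref{t:random}(ii),
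\[
\frac{ns'}{s} \leqs \frac{n\,(c_1n)^{\mu n/2}}{(n!\,e^{-\sqrt{n}})^{\mu}} \leqs (c_6/n)^{\mu n/2}.
\]
A subgroup of index $n$ has at most $n$ conjugates, with equality if it is self-normalising. Therefore $s/n \leqs |\mathcal{T}| \leqs s/n+s'$. Since $|C_j| = n!/w(m_j)$, the formula for $|\mathcal{T}|$ follows from Theorem \ref{t:random}(i). The two proportions are at most $ns'/s$ and $ne^{-c_2\mu n}$, respectively, where the second bound comes from Theorem \ref{t:random}(iii).
\end{proof}

For $\G = \Delta(a,b,c)$ we have $\mu n = 2g-2$. So we have now proved Theorem A, apart from the assertion about conformal automorphisms.

\subsection{Prescribed groups}

To realise a given group as $N_{\G}(K)/K$, we take $K$ to be normal in a maximal subgroup of $\G$. This device is also used in \cite{J}. Here Theorem \ref{t:random} allows us to control both the index and the torsion. Theorem B is a special case of the next result, with $\gamma = \delta/3$.

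\begin{theorem}\label{t:group}
Let $n$ be large, let $\G$ be a Fuchsian group and let $G$ be a group with $|G| \leqs n^{\delta/3}$. Then $\G$ has a torsion-free subgroup $K$ of index $n$ with $N_{\G}(K)/K \cong G$ if and only if $G$ is compatible with $(m_1,\ldots,m_r;n)$. In this case, if $m = n/|G|$ then the number $t$ of conjugacy classes of such subgroups satisfies
\[
(m/3)^{\mu m} \leqs t \leqs \big(c_0m|G|^{170}\big)^{\mu m}.
\]
\end{theorem}

\begin{proof}
First suppose that $K$ exists. Then $L = N_{\G}(K)$ has index $m = n/|G|$. Let $m_j/d_{j,1},\ldots,m_j/d_{j,s_j}$ be the lengths of the cycles of $x_j$ on the cosets of $L$. The periods of $L$ are the numbers $d_{j,i}>1$. For each of them, let $y_{j,i} \in G$ be the image of the corresponding canonical generator of $L$, and put $y_{j,i}=1$ if $d_{j,i}=1$. Since $K$ is torsion-free, $y_{j,i}$ has order $d_{j,i}$. The cycle lengths of $x_j$ add up to $m$, which gives (C1), and the long relation in $L$ gives (C2). Finally, $x_1\cdots x_r$ is a product of commutators, so it acts as an even permutation. This is (C3).

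There are at most $(c_0m)^{\mu m}$ choices for $L$, and by \eqref{e:gens} each one has at most $|G|^{170\mu m}$ homomorphisms to $G$. This proves the upper bound on $t$.

Conversely, suppose that $G$ is compatible, and choose the lists $(y_{j,i})$ so that they have as few non-identity entries as possible. If an element of order $d>1$ occurs at least $2d$ times in one list, then we can replace $2d$ of its occurrences by two copies of the identity, and (C1)--(C3) still hold. Hence each list has fewer than $2|G|^2$ non-identity entries.

By (C1), there is a class $C_j$ of $S_m$ with cycle lengths $m_j/|y_{j,i}|$ for $1 \leqs i \leqs s_j$. The resulting datum $\C$ is even by (C3), and its defect is less than $2|G|^2$. Since $|G| \leqs n^{\delta/3}$ and $n$ is large, $m$ is also large and $2|G|^2 \leqs m^{\delta}$. By Theorem \ref{t:random}, at least $\frac12(m!\,e^{-\sqrt{m}})^{\mu}$ subgroups $L$ have datum $\C$ and a monodromy group containing $A_m$.

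Fix such an $L$. Its periods are the orders of the non-identity elements $y_{j,i}$, and there are at most $2|G|^2r \leqs 340|G|^2\mu$ of them. As $\mu(L) = m\mu$, the number $h'$ of pairs $(\alpha_i,\beta_i)$ in the presentation of $L$ satisfies
\[
2h' > \mu\,(m-340|G|^2) \geqs 4|G|.
\]
We define a homomorphism $\varphi : L \to G$ as follows. Send the canonical generators of finite order to the corresponding elements $y_{j,i}$. By (C2) their product lies in $G'$, whatever the order of the factors, and every element of $G'$ is a product of at most $|G|$ commutators. So we can choose the images of the first $|G|$ pairs $(\alpha_i,\beta_i)$ to satisfy the long relation. Send the next $|G|$ pairs to $(y,1)$, where $y$ runs through $G$, and send the remaining pairs to $(1,1)$.

Then $\varphi$ is surjective, and it is injective on every finite subgroup of $L$. Hence $K = \ker\varphi$ is torsion-free of index $n$ in $\G$. Now $L$ is maximal in $\G$, so $N_{\G}(K)$ is either $L$ or $\G$. In the latter case, $K$ is contained in the core of $L$. This is impossible, because the core has index at least $m!/2>n$. We conclude that $N_{\G}(K) = L$ and $N_{\G}(K)/K \cong G$.

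In particular, distinct subgroups $L$ give distinct subgroups $K$, and each $K$ has exactly $m$ conjugates. Therefore
\[
t \geqs \frac{(m!\,e^{-\sqrt{m}})^{\mu}}{2m} \geqs (m/3)^{\mu m},
\]
as required.
\end{proof}

\begin{example}\label{ex:237}
Consider the passport $(2,3,7;84(g-1))$ and let $G$ have order $2$. For the periods $3$ and $7$, take lists consisting of $14(g-1)$ and $6(g-1)$ copies of the identity. For the period $2$, take $2i$ copies of the involution and $21(g-1)-i$ copies of the identity, where $i \in \{0,1\}$. Then (C1) and (C2) hold, and (C3) holds for one of the two values of $i$. So for large $g$, at least $(n/6)^{g-1}$ of the dessins have automorphism group $G$. There are at most $(c_0n)^{2g-2}$ dessins in total. It follows that the bound in Theorem A(ii) can only be improved in the value of $C$.
\end{example}

\begin{example}
Suppose that $|G|$ is coprime to $abc$. Then every $y_{j,i}$ is trivial, so $G$ is compatible with $(a,b,c;n)$ if and only if $|G|$ divides each of $n/a$, $n/b$, $n/c$ and $g-1$. For instance, if $g$ is large then the passport $(3,3,5;15(g-1))$ admits a dessin with automorphism group of order $2$ if and only if $g$ is odd.
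\end{example}

\section{Riemann surfaces}\label{s:surf}

Let $\Delta = \Delta(a,b,c)$ and let $K \leqs \Delta$ be torsion-free of index $n$. The corresponding dessin lies on the surface $\mathbb{H}/K$, whose group of conformal automorphisms is $N_{\PSL_2(\mathbb{R})}(K)/K$. This group can be larger than the automorphism group of the dessin, because $K$ may lie in several conjugates of $\Delta$. The connection between this phenomenon and congruence subgroups is studied in \cite{GTW}. We show that it does not occur when the monodromy group is large.

\begin{lemma}\label{l:unique}
Let $n$ be large and suppose that the monodromy group of $K$ contains $A_n$. If $K \leqs \Delta^t$ for some $t \in \PSL_2(\mathbb{R})$, then $\Delta^t = \Delta$.
\end{lemma}

\begin{proof}
Suppose otherwise. The groups $\Delta$ and $\Delta^t$ have the same covolume and $K$ is maximal in $\Delta$, so $K = \Delta \cap \Delta^t$. In particular, $t$ lies in the commensurator of $\Delta$.

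If $\Delta$ is not arithmetic, then its commensurator is a Fuchsian group, by a theorem of Margulis \cite[Chapter IX]{Mar}. Since $\mu(\Delta)<1$, it contains $\Delta^t$ with index less than $42$. This gives $n = |\Delta:\Delta \cap \Delta^t|<42$, which is a contradiction.

Now assume that $\Delta$ is arithmetic. Then it is commensurable with the image $\Lambda$ in $\PSL_2(\mathbb{R})$ of the group of elements of norm one in a maximal order of a quaternion algebra, and $t$ is induced by an invertible element of this algebra (see \cite[Chapter 8]{MR}). By \cite{Tak}, there are only finitely many arithmetic triangle groups up to conjugacy. So we may assume that $\Delta_0 = \Delta \cap \Lambda$ has index less than $n$ in both $\Delta$ and $\Lambda$. It follows that the image of $\Delta_0$ in $S_n$ contains $A_n$.

The group $\Lambda \cap \Lambda^t$ contains a principal congruence subgroup $\Lambda_1$ of $\Lambda$. Modulo a soluble normal subgroup, $\Lambda/\Lambda_1$ embeds in a direct product of groups $\PSL_2(q)$, so it has no section isomorphic to $A_n$. Hence the normal subgroup $R = \Delta_0 \cap \Lambda_1$ of $\Delta_0$ acts non-trivially on the cosets of $K$, and so it acts transitively. But $R \leqs \Delta \cap \Lambda^t$, and thus
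\[
n = |R:R \cap K| = |R:R \cap \Delta^t| \leqs |\Lambda^t:\Lambda^t \cap \Delta^t|<n.
\]
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
In view of Theorem \ref{t:trivial}, it remains to bound the proportion of dessins whose monodromy group contains $A_n$ and whose surface has a non-trivial conformal automorphism.

Let $\widetilde{\Delta}$ be the normaliser of $\Delta$ in $\PSL_2(\mathbb{R})$. This is a Fuchsian group, and it contains $\Delta$ with index less than $42$. If $K$ corresponds to one of these dessins, then Lemma \ref{l:unique} shows that its normaliser in $\PSL_2(\mathbb{R})$ lies in $\widetilde{\Delta}$. So $K$ is not self-normalising in $\widetilde{\Delta}$. Now $\mu(\widetilde{\Delta})|\widetilde{\Delta}:K| = 2g-2$, so by Lemma \ref{l:sym} there are at most $(42c_1n)^{g-1}$ such subgroups $K$.

By Theorem \ref{t:random}(ii), there are at least $(n!\,e^{-\sqrt{n}})^{\mu}/n$ dessins in total, where $\mu n = 2g-2$. The proportion in question is therefore at most $(c_8/n)^{g-1}$. Since $g-1 \geqs n/84$, part (iii) follows.
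\end{proof}

\section{Problems}\label{s:op}

\begin{problem}
List the uniform passports of genus at least $2$ that admit no dessin with trivial automorphism group.
\end{problem}

By Theorem A this list is finite, and it contains $(8,2,4;16)$ by \cite{O2}. Our estimates are very wasteful when $\mu$ is close to $1/42$, so a complete solution will probably need explicit constructions as well as computation.

\begin{problem}
Determine how large $G$ can be in Theorem B.
\end{problem}

Some restriction on $|G|$ is to be expected. When $|G|=n$, the question becomes the existence of a regular dessin with group $G$, which depends on whether $G$ has a suitable generating pair.

\begin{problem}
Extend Theorem A to passports with many short cycles.
\end{problem}

The proof of Theorem \ref{t:random} allows only $n^{\delta}$ short cycles in each class. If a positive proportion of the points are fixed, then Theorem \ref{t:known}(ii) gives no useful bound, and a different way to count the dessins is required.

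\end{document}
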